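\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\rrat}{\mathrm{rrat}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title{Shapes of Galois quartic fields without integral bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H and Harron that the shapes of Galois quartic fields fall into four families of orthorhombic and tetragonal lattices. All four follow from one lemma on the trace to a quadratic subfield and a comparison of determinants. A single squarefree sieve then gives both the regularized equidistribution of shapes in the $V_4$ case and the number of fields of each shape in the $C_4$ case, the latter with a power-saving error term.
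\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Projecting the integers of a number field away from $1$ in Minkowski space produces a lattice, whose similarity class is called the shape of the field. David Terr (\cite{Terr}) proved that the shapes of cubic fields are equidistributed, and Manjul Bhargava and Piper H (\cite{BH}) did the same for $S_4$-quartic and $S_5$-quintic fields. Terr also observed that symmetry alone forces a Galois cubic field to have hexagonal shape. In degree $4$, symmetry leaves infinitely many possibilities. Piper H and Robert Harron (\cite{HH}) found those that occur by going through the known integral bases, which come in three cases for $V_4$ and five for $C_4$, and identifying the resulting Gram matrices by their conorm diagrams.

In this article, we show that Terr's argument does extend to degree $4$ once it is given two more pieces of information: the discriminant, and whether the line coming from a quadratic subfield splits off from the lattice. The outcome can be stated for both Galois groups at once. For $a,b,c>0$, define the \emph{body-centered} and \emph{base-centered} lattices with sides $a,b,c$ by
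\[
\Lambda_I(a,b,c)=(a\ZZ\times b\ZZ\times c\ZZ)+\ZZ\cdot\tfrac12(a,b,c),\qquad
\Lambda_C(a,b,c)=(a\ZZ\times b\ZZ\times c\ZZ)+\ZZ\cdot\tfrac12(a,b,0).
\]
A Galois quartic field $K$ is \emph{wild} if $2$ ramifies in it, and \emph{tame} otherwise. Let $f_1,f_2,f_3$ be the conductors of its non-trivial characters $\chi_1,\chi_2,\chi_3$. We always number them so that $\chi_3$ is quadratic and $f_3$ has the least $2$-adic valuation of the three.

\begin{theoremA}\label{thm:main}
The shape of a Galois quartic field is that of $\Lambda_I(\sqrt{f_1},\sqrt{f_2},\sqrt{f_3})$ if the field is tame, and that of $\Lambda_C(\sqrt{f_1},\sqrt{f_2},\sqrt{f_3})$ if it is wild.
\end{theoremA}

\begin{remark}\mbox{}
\begin{enumerate}
\item Theorems~\ref{thm:main}--\ref{thm:C4count} are due to H and Harron. What is offered here is the proofs, the error term in Theorem~\ref{thm:C4count}, and the corrections in Remarks~\ref{rem:constant} and~\ref{rem:types}. References to \cite{HH} are to its arXiv version of August 2019.
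\item There are now results in arbitrary degree. Wilmar Bola\~nos and Guillermo Mantilla-Soler (\cite{BMS}) treat tame cyclic fields, and Anuj Jakhar and Anwesh Ray (\cite{JR}) treat totally real multiquadratic fields, in both cases from integral bases. Closest to Theorem~\ref{thm:main} is the work of Ray (\cite{Ray}), who expresses the shape of any tame abelian field in terms of conductors, using the Hilbert--Speiser theorem and Gauss sums. Zhi-Lin Zhang (\cite{Zhang}) obtains a similar description of the trace form, allowing wild ramification, from Leopoldt's theorem and Gauss sums. Our argument is special to degree $4$ and needs none of these tools.
\end{enumerate}
\end{remark}

\subsection{Results for $V_4$-quartic fields}
Here $f_i=|\Delta_i|$, where the $\Delta_i$ are the discriminants of the quadratic subfields, and the lattices in Theorem~\ref{thm:main} are orthorhombic.

\begin{theoremA}\label{thm:invariant}
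Two $V_4$-quartic fields of the same shape are isomorphic if both are totally real, or if both are tame.
\end{theoremA}

Let $\mc{S}_{oC}$ be the space of shapes of the $\Lambda_C(x,y,1)$ with $0<x\leq y$, and let $\mc{S}_{oI}$ be that of the $\Lambda_I(x,y,1)$ with $0<x<y<1$. These contain the shapes of the wild and the tame fields, respectively. We will see that $(x,y)$ are coordinates on each space, and we give each the measure $d\mu=dx\,dy/xy$.

\begin{theoremA}\label{thm:equid}
Let $W$ be a compact subset of $\mc{S}_{oC}$ or $\mc{S}_{oI}$ whose boundary has measure zero. Let $N(X,W)$ count the $V_4$-quartic fields with discriminant at most $X$ and shape in $W$. Then
\[
\lim_{X\to\infty}\frac{N(X,W)}{X^{1/2}}=\gamma\,\mu(W)\prod_{p\text{ odd}}\left(1-6p^{-2}+8p^{-3}-3p^{-4}\right),
\]
where $\gamma=5/48$ for $\mc{S}_{oC}$ and $\gamma=1/6$ for $\mc{S}_{oI}$.
\end{theoremA}

\subsection{Results for $C_4$-quartic fields}
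Here $f_1=f_2$, so the lattices are tetragonal: they are built on a prism with a square base. The \emph{side ratio} is the height of the prism divided by the side of its base. If $F$ is the quadratic subfield of $K$, the \emph{ramification ratio} $\rrat_K$ is the norm of the relative discriminant of $K/F$ divided by $|\Delta_F|$.

\begin{theoremA}\label{thm:C4shape}
The shape of a tame $C_4$-quartic field $K$ is body-centered tetragonal with side ratio $\rrat_K^{-1/4}$. That of a wild one is primitive tetragonal with side ratio $\sqrt2\cdot\rrat_K^{-1/4}$.
\end{theoremA}

We will see that $\rrat_K=(2^eA)^2$, with $A$ positive, odd, and squarefree and $0\leq e\leq3$, and that $e=0$ exactly for tame fields. Put $\nu_A(p)=2$ if $p\equiv1\pmod4$ and $p\nmid A$, and $\nu_A(p)=0$ otherwise. Taking the primes in increasing order, let
\[
C_A=\prod_p\left(1+\frac{\nu_A(p)}{p}\right)\left(1-\frac1p\right).
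\]

\begin{theoremA}\label{thm:C4count}
Fix $r=(2^eA)^2$ as above and a signature, totally real or totally imaginary. For every $\epsilon>0$, the number of $C_4$-quartic fields $K$ of this signature with $\rrat_K=r$ and $\Delta_K\leq X$ is
\[
c_e\,C_A\,(X/r)^{1/3}+O_{A,\epsilon}(X^{1/4+\epsilon}),\qquad\text{where }(c_0,c_1,c_2,c_3)=\left(\tfrac14,\tfrac18,\tfrac14,\tfrac12\right).
\]
\end{theoremA}

\begin{remark}\label{rem:constant}\mbox{}
\begin{enumerate}
\item In \cite[Theorem~7.1]{HH}, the Wirsing--Odoni method and the Wiener--Ikehara theorem give an error of $O(X^{1/3}/(\log X)^{1-\epsilon})$ or $o(X^{1/3})$, depending on $e$. We count lattice points in a disc instead.
\item The value of $c_1$ given there is $1/16$. That count takes the representations $D=B^2+C^2$ of an even $D$ without regard to order, whereas the two orders give different fields when $D>2$. An example is the pair $\QQ(\sqrt{10+\sqrt{10}})$ and $\QQ(\sqrt{10+3\sqrt{10}})$. Our $C_A$ is the product in \cite[Theorem~7.1]{HH}; the introduction of \cite{HH} misprints one of its signs.
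\end{enumerate}
\end{remark}

\subsection{Outline}
The key lemma is in \S\ref{sec:shape}. Theorem~\ref{thm:main} is deduced from it in \S\ref{sec:V4lattice} and \S\ref{sec:C4lattice}, which can be read immediately afterwards. In \S\ref{sec:lattices}, we find the Voronoi cells of $\Lambda_I$ and $\Lambda_C$. Sections~\ref{sec:V4} and~\ref{sec:V4count} treat the group $V_4$, and Sections~\ref{sec:C4} and~\ref{sec:C4count} treat $C_4$.

\section{The shape of a Galois quartic field}\label{sec:shape}

Let $K\subset\CC$ be a Galois quartic field with group $G$. Its discriminant $\Delta_K$ is positive, as $K$ has $0$ or $2$ complex places. We use the following textbook facts (\cite[Chapters~2, 3, and 14]{Washington}).
\begin{itemize}
\item By the Kronecker--Weber theorem, abelian fields correspond to finite groups of Dirichlet characters. A field lies in $\QQ(\zeta_n)$ if and only if the conductors of its characters divide $n$, and it is real if and only if its characters are even.
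\item The ring of integers of $\QQ(\zeta_n)$ is $\ZZ[\zeta_n]$.
\item The absolute discriminant of an abelian field is the product of the conductors of its characters.
\end{itemize}
Let $f=\operatorname{lcm}(f_1,f_2,f_3)$ be the conductor of $K$, and let $\zeta=\zeta_f$. For odd $p$, a character of order dividing $4$ is trivial on every $p$-group, so $p^2\nmid f$. Thus $f$ is squarefree if $K$ is tame. If $K$ is wild then $4\mid f$, since no conductor is $2$ modulo $4$.

The Minkowski inner product on $K$ is $\langle x,y\rangle=\tr(x\bar y)$, and $G$ acts by isometries. The \emph{shape} of $K$ is the class, up to isometry and scaling, of the orthogonal projection of $\mc{O}_K$ onto $1^\perp$, namely
\[
\Lambda=\left\{x-\tfrac14\tr(x):x\in\mc{O}_K\right\}.
\]
Write $\det$ for the determinant of a Gram matrix. Since $\det\mc{O}_K=\Delta_K$, and $1$ is a primitive vector of squared length $4$,
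\begin{equation}\label{eq:det}
\det\Lambda=\tfrac14f_1f_2f_3.
\end{equation}

\begin{lemma}\label{lem:key}
Let $F\subset K$ be a quadratic subfield of discriminant $d$, and let $v=\sqrt d/2$.
\begin{enumerate}
\item We have $|v|^2=|d|$ and $\Lambda\cap\QQ v=\ZZ v$.
\item If $K$ is tame, the orthogonal projection of $\Lambda$ onto $\QQ v$ is $\frac12\ZZ v$.
\item If $K$ is wild and $F$ is the field of $\chi_3$, this projection is $\ZZ v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The four conjugates of $v$ have absolute value $\sqrt{|d|}/2$. The integers of $K$ whose image in $\Lambda$ lies on $\QQ v$ are those in $\QQ+\QQ v=F$, and $\mc{O}_F=\ZZ+\ZZ(d/2+v)$.

(b) For $x\in\mc{O}_K$, write $\tr_{K/F}(x)=(t+a\sqrt d)/2$, where $t=\tr(x)$ and $a$ is an integer with $t\equiv ad\pmod2$. The orthogonal projection of $K$ onto $F$ is $\frac12\tr_{K/F}$, so the component of $x$ along $v$ is $\frac a2v$. The integer $x=\tr_{\QQ(\zeta)/K}(\zeta)$ has $t=\mu(f)=\pm1$, so for it $a$ is odd. Together with $v\in\Lambda$, this gives the claim.

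(c) As $4\mid f$, the map $\tau:\zeta\mapsto\zeta^{1+f/2}=-\zeta$ is an automorphism of $\QQ(\zeta)$, with fixed field $\QQ(\zeta^2)$. By the minimality of $f$, it acts on $K$ with order $2$. Hence exactly one $f_i$ divides $f/2$. By our numbering this is $f_3$, so the subfield of $K$ fixed by $\tau$ is $F$. Now $\frac12(1+\tau)$ sends each power of $\zeta$ to itself or to $0$, so it preserves $\ZZ[\zeta]$. The projection of $\mc{O}_K$ onto $F$ is therefore $\mc{O}_F$, and this projects onto $\ZZ v$.
\end{proof}

\begin{remark}
Both devices are classical. The Gaussian period in (b) is the Hilbert--Speiser generator used in \cite{Ray}, although we need only its trace. The integrality of $\frac12(1+\tau)$ in (c) is the easiest instance of Leopoldt's decomposition of $\mc{O}_K$ by idempotents (\cite{Leopoldt,Lettl}).
\end{remark}

\section{Preliminaries on centered lattices}\label{sec:lattices}

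The lattices $\Lambda_C(a,a,c)$ are the \emph{primitive tetragonal} ones, with base of side $a/\sqrt2$, and the $\Lambda_C(a,\sqrt3a,c)$ are the \emph{primitive hexagonal} ones. The Voronoi cells below are well known (see \cite{CS}), and can be written down without reduction theory.

\begin{lemma}\label{lem:voronoi}\mbox{}
\begin{enumerate}
\item For $a\leq b\leq c$, the Voronoi cell of $\Lambda_I(a,b,c)$ is a truncated octahedron, a rhombic dodecahedron, or a rhombo-hexagonal dodecahedron according as $a^2+b^2$ is greater than, equal to, or less than $c^2$.
\item For $a\leq b$, the Voronoi cell of $\Lambda_C(a,b,c)$ is a hexagonal prism if $a<b$, and a cuboid if $a=b$.
\item No two of the lattices listed in \textup{(a)} and \textup{(b)} are isometric.
\end{enumerate}
\end{lemma}
\begin{proof}
Each lattice is $L\cup(w+L)$, where $L=a\ZZ\times b\ZZ\times c\ZZ$ and $w$ is the centering vector. The cell of $L$ is a box. For $x$ in this box, a nearest point of $w+L$ is found by giving the coordinates of $w$ the signs of those of $x$. So, in the coordinates $(y_1,y_2,y_3)=4(ax_1,bx_2,cx_3)$, the cell we want is the part of the box $|y_1|\leq2a^2$, $|y_2|\leq2b^2$, $|y_3|\leq2c^2$ on which
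\[
|y_1|+|y_2|+|y_3|\leq a^2+b^2+c^2\quad\text{for }\Lambda_I,\qquad |y_1|+|y_2|\leq a^2+b^2\quad\text{for }\Lambda_C.
\]

The first inequality defines an octahedron, and the box cuts off its four vertices in the plane $y_3=0$. If $a^2+b^2>c^2$, it also cuts off the other two, and the six cuts are disjoint. Otherwise those two vertices remain, and adjacent cuts meet in a point (if $a^2+b^2=c^2$) or an edge (if $a^2+b^2<c^2$). This proves (a). The second inequality defines a square in the $(y_1,y_2)$-plane, which loses two opposite corners if $a<b$ and none if $a=b$. This proves (b).

For (c), we recover $a,b,c$ from the cell, whose type already distinguishes $\Lambda_I$ from $\Lambda_C$. For $\Lambda_I$, the distances between opposite faces are $|w|,|w|,|w|,|w|,a,b$, and possibly $c$. Only $|w|$ can occur four or more times in this list. After deleting four copies of it, the two smallest entries are $a$ and $b$, and then $|w|$ gives $c$. A hexagonal prism has height $c$ and its base has widths $|w|,|w|,a$, while a cuboid has sides $|w|,|w|,c$. In either triple $|w|$ is the repeated entry, and $4|w|^2=a^2+b^2$ supplies what is missing.
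\end{proof}

By (c), the spaces $\mc{S}_{oC}$ and $\mc{S}_{oI}$ are disjoint, and we may identify them with the plane regions $0<x\leq y$ and $0<x<y<1$.\footnote{The topologies agree. The maps from $\{0<x\leq y\}$ and $\{0<x\leq y\leq1\}$ to the space of all shapes are continuous and injective. They are also proper, since $\min(x,y,1)/(xy)^{1/3}\to0$ as $(x,y)$ leaves compact sets, so that the lattices scaled to covolume $1$ acquire arbitrarily short vectors.}

\section{The shapes in the $V_4$ case}\label{sec:V4}

We refine our numbering by asking that $f_1\leq f_2$ and, if $K$ is tame, that $f_2\leq f_3$.

\begin{theorem}\label{thm:V4}
Theorem~\ref{thm:main} holds for every $V_4$-quartic field $K$. Moreover:
\begin{enumerate}
\item If $K$ is wild, its shape lies in $\mc{S}_{oC}$. It is primitive tetragonal, with cuboid Voronoi cell, if $\Delta_3=-4$, and otherwise the cell is a hexagonal prism. It is primitive hexagonal if and only if $\Delta_3\in\{-3,12\}$.
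\item If $K$ is tame, its shape lies in $\mc{S}_{oI}$ and $f_1+f_2\neq f_3$. The cell is a truncated octahedron if $f_1+f_2>f_3$, and a rhombo-hexagonal dodecahedron otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:types}
In the statement of \cite[Theorem~4.2]{HH}, the two cells in (b) are interchanged, and the criteria in (a) differ from ours. The field with $(\Delta_1,\Delta_2,\Delta_3)=(-4,-20,5)$ shows that containing $\QQ(i)$ does not suffice for a tetragonal shape. The one with $(-4,12,-3)$ shows that a hexagonal shape does not require $2$ to ramify in every quadratic subfield.
\end{remark}

\subsection{The lattice}\label{sec:V4lattice}
\begin{proof}[Proof of Theorem~\ref{thm:main} for $V_4$]
The vectors $v_i=\sqrt{\Delta_i}/2\in\Lambda$ are orthogonal, since $G$ acts on them by distinct characters. They span a lattice of determinant $f_1f_2f_3$, which has index $2$ in $\Lambda$ by \eqref{eq:det}. So $\Lambda$ is obtained by adjoining one vector $\frac12(\epsilon_1v_1+\epsilon_2v_2+\epsilon_3v_3)$ with $\epsilon_i\in\{0,1\}$. By Lemma~\ref{lem:key}(a), at least two of the $\epsilon_i$ equal $1$. By parts (b) and (c) of that lemma, all three do if $K$ is tame, and $\epsilon_3=0$ if $K$ is wild.
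\end{proof}

\subsection{The discriminants of the subfields}
For odd $m>0$, let $m^*=(-1)^{(m-1)/2}m$. The fundamental discriminants, together with $1$, are the numbers $\delta m^*$ with $m$ odd and squarefree and $\delta\in\{1,-4,8,-8\}$. Since $\Delta_1\Delta_2\Delta_3$ is a square, we can write uniquely
\begin{equation}\label{eq:param}
\Delta_1=\delta_1(m_2m_3)^*,\qquad\Delta_2=\delta_2(m_1m_3)^*,\qquad\Delta_3=\delta_3(m_1m_2)^*,
\end{equation}
where the $m_i$ are positive, $m_1m_2m_3$ is odd and squarefree, and $\delta_1\delta_2\delta_3=\kappa^2$ is a square. As $\delta_3$ has the least $2$-adic valuation, the possibilities are as follows, the first being the tame one.
\begin{equation}\label{eq:deltas}
\begin{array}{c|c|ccccc}
(\delta_1,\delta_2,\delta_3)&(1,1,1)&(-4,-4,1)&(8,8,1)&(-8,-8,1)&(8,-8,-4)&(-8,8,-4)\\\hline
\kappa&1&4&8&8&16&16
\end{array}
\end{equation}
Conversely, any such data define a $V_4$-quartic field, provided that no $\Delta_i$ equals $1$.

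\begin{proof}[Proof of Theorem~\ref{thm:V4}\textup{(a)} and \textup{(b)}]
If $K$ is wild, then $f_2/f_1=m_1/m_2\geq1$ and $\delta_3\in\{1,-4\}$. Hence $f_2=f_1$ if and only if $m_1m_2=1$, that is, $\Delta_3=-4$. Likewise $f_2=3f_1$ if and only if $m_1m_2=3$, that is, $\Delta_3\in\{-3,12\}$. If $K$ is tame, the $f_i$ are odd, so $f_1+f_2\neq f_3$, and they are distinct because $\Delta_i=f_i^*$. Now apply Lemma~\ref{lem:voronoi}.
\end{proof}

\subsection{Recovering the field from its shape}
\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
By Lemma~\ref{lem:voronoi}(c), the shape determines the ratios $f_1:f_2:f_3$. For $\{i,j,k\}=\{1,2,3\}$, the numbers $f_i/f_j$ and $f_k$ agree modulo rational squares, so the shape determines each $f_k$ modulo squares. If $K$ is totally real, then $K=\QQ(\sqrt{f_1},\sqrt{f_2})$. If $K$ is tame, the $f_k$ are squarefree and $K=\QQ(\sqrt{f_1^*},\sqrt{f_2^*})$.
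\end{proof}

\section{The equidistribution of shapes in the $V_4$ case}\label{sec:V4count}

\subsection{A squarefree sieve}
The following form of the usual M\"obius sieve serves for both Galois groups. We write $\omega(k)$ for the number of primes dividing $k$.

\begin{lemma}\label{lem:sieve}
Let $P(z)$ be $z_1z_2z_3$ with $n=3$, or $z_1^2+z_2^2$ with $n=2$, and let $\rho(k)$ be the density of the $z\in\ZZ^n$ with $k^2\mid P(z)$. Let $Z\subseteq\ZZ^n$ be a union of classes modulo $q$, of density $\beta$, on which $P$ is prime to $q$. Let $B\subset\RR^n$ be bounded, with boundary of measure zero. Then, as $T\to\infty$,
\[
\#\{z\in Z\cap TB:P(z)\text{ is squarefree}\}=\beta\vol(B)\,T^n\prod_{p\nmid q}(1-\rho(p))+o(T^n).
\]
If $n=2$ and $B$ is the unit disc, the error is $O_{q,\epsilon}(T^{3/2+\epsilon})$.
\end{lemma}
\begin{proof}
The left side is $\sum_k\mu(k)N_k(T)$, where $k$ runs over the squarefree numbers prime to $q$, and $N_k(T)$ counts the $z\in Z\cap TB$ for which $P(z)$ is a non-zero multiple of $k^2$. Uniformly in $k$ and $T$,
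\begin{equation}\label{eq:tail}
N_k(T)\ll6^{\omega(k)}T^n/k^2\ll T^nk^{-2+\epsilon}.
\end{equation}
Indeed, if $n=3$, then one of the $6^{\omega(k)}$ factorizations $k^2=k_1k_2k_3$ has $k_i\mid z_i$ for all $i$, which leaves $O(T/k_i)$ non-zero values for $z_i$. If $n=2$, then $z_1+iz_2$ lies in one of the at most $3^{\omega(k)}$ ideals of $\ZZ[i]$ of norm $k^2$, and each of these has $O(T^2/k^2)$ non-zero elements in $TB$.

For fixed $k$, we have $N_k(T)/T^n\to\beta\rho(k)\vol(B)$. Since $\rho$ is multiplicative, the first claim follows by dominated convergence.

For the disc, note that \eqref{eq:tail} with $Z=\ZZ^2$ gives $\rho(k)\ll k^{-2+\epsilon}$. So the $z\in Z$ with $k^2\mid P(z)$ make up $O(k^{2+\epsilon})$ classes modulo $qk^2$. If $k\leq\sqrt T$, each class has $\pi T^2/(qk^2)^2+O(T/k^2)$ non-zero points in $TB$, so $N_k(T)-\beta\rho(k)\pi T^2$ is $O(Tk^\epsilon)$. If $k>\sqrt T$, this difference is $O(T^2k^{-2+\epsilon})$ by \eqref{eq:tail}. Summing over $k$ gives the second claim.
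\end{proof}

\subsection{Counting the fields}
\begin{proof}[Proof of Theorem~\ref{thm:equid}]
Fix a column of \eqref{eq:deltas}: the tame one if $W\subset\mc{S}_{oI}$, and a wild one if $W\subset\mc{S}_{oC}$. The field given by \eqref{eq:param} has discriminant $(\kappa t)^2$ and shape $(x,y)$, where
\[
t=m_1m_2m_3,\qquad x=\left|\frac{\delta_1m_3}{\delta_3m_1}\right|^{1/2},\qquad y=\left|\frac{\delta_2m_3}{\delta_3m_2}\right|^{1/2}.
\]
Let $B=\{m\in\RR_{>0}^3:t\leq1,\ (x,y)\in W\}$. In logarithmic coordinates, the map $m\mapsto(t,x,y)$ is affine with determinant $3/4$, so $dm_1\,dm_2\,dm_3=\frac43\,dt\,d\mu$. It follows that $B$ is bounded, has boundary of measure zero, and has volume $\frac43\mu(W)$.

Scaling $m$ does not change $(x,y)$. The fields to be counted thus correspond to the triples of odd integers in $TB$ with squarefree product, where $T^3=X^{1/2}/\kappa$. This correspondence fails to be one-to-one only when some $\Delta_i=1$ or when $f_1=f_2$. In both cases two of the $m_i$ equal $1$, so only $O(T)$ triples are affected.

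An integer is prime to $p$ with density $1-1/p$, and is divisible by $p$ exactly once with density $(1-1/p)/p$. Hence
\[
1-\rho(p)=(1-1/p)^3(1+3/p)=1-6p^{-2}+8p^{-3}-3p^{-4}.
\]
By Lemma~\ref{lem:sieve} with $q=2$ and $\beta=1/8$, our column contributes
\[
\frac{\mu(W)}{6\kappa}X^{1/2}\prod_{p\text{ odd}}(1-\rho(p))+o(X^{1/2}).
\]
The tame column has $\kappa=1$, and the sum of $1/\kappa$ over the wild columns is $5/8$.
\end{proof}

\section{The shapes in the $C_4$ case}\label{sec:C4}

Now $f_1=f_2=f$, and $f_3$ is the discriminant $d$ of the quadratic subfield $F$, which is real because $\chi_3=\chi_1^2$ is even. As $\Delta_K=f^2d$, the relative discriminant of $K/F$ has norm $\Delta_K/d^2=f^2/d$. Therefore
\begin{equation}\label{eq:rrat}
\rrat_K=(f/d)^2\qquad\text{and}\qquad\Delta_K=\rrat_K\cdot d^3.
\end{equation}

\begin{theorem}\label{thm:C4}
Theorems~\ref{thm:main} and~\ref{thm:C4shape} hold for every $C_4$-quartic field $K$, and the side ratio is at most $1$. Moreover:
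\begin{enumerate}
\item If $K$ is tame, the Voronoi cell is a truncated octahedron. The shape is body-centered cubic if and only if $\Delta_K$ is a cube.
\item If $K$ is wild, the cell is a cuboid. The shape is primitive cubic if and only if $\Delta_K$ is $2^{11}$ times an odd cube.
\end{enumerate}
\end{theorem}

\subsection{The lattice}\label{sec:C4lattice}
\begin{proof}[Proof of Theorem~\ref{thm:main} for $C_4$, and of Theorem~\ref{thm:C4shape}]
Let $\sigma$ generate $G$, let $v=\sqrt d/2$, and let $M=\Lambda\cap v^\perp$. On the plane $F^\perp$ we have $\sigma^2=-1$, so $\sigma$ is a quarter turn. Thus $M$ is a free $\ZZ[i]$-module of rank $1$, that is, a square lattice with a basis $u,\sigma u$. By Lemma~\ref{lem:key}, the index $j$ of $M\oplus\ZZ v$ in $\Lambda$ is $1$ if $K$ is wild and $2$ if $K$ is tame. By \eqref{eq:det}, $|u|^4d=j^2f^2d/4$, so $|u|^2=jf/2$.

If $K$ is wild, then $\Lambda$ has the orthogonal basis $u,\sigma u,v$, and is primitive tetragonal with side ratio $\sqrt{2d/f}$. With respect to the edges $u+\sigma u$, $u-\sigma u$, $v$, it is $\Lambda_C(\sqrt f,\sqrt f,\sqrt d)$.

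If $K$ is tame, the non-trivial coset of $M\oplus\ZZ v$ in $\Lambda$ contains a vector $\frac12(\epsilon_1u+\epsilon_2\sigma u+v)$ with $\epsilon_i\in\{0,1\}$. This coset is stable under $\sigma$, so $\epsilon_1=\epsilon_2$, and both equal $1$ because $v/2\notin\Lambda$. So $\Lambda$ is $\Lambda_I(\sqrt f,\sqrt f,\sqrt d)$, with side ratio $\sqrt{d/f}$. Theorem~\ref{thm:C4shape} now follows from \eqref{eq:rrat}.
\end{proof}

\subsection{The characters}
Splitting a Dirichlet character $\chi$ with $\chi^4=1$ into its components at the primes, we can write it uniquely as
\begin{equation}\label{eq:chi}
\chi=\theta\cdot\left(\frac{\cdot}{A}\right)\cdot\psi.
\end{equation}
Here $\theta$ is a character modulo $16$, and $\psi$ is a product of characters of order $4$, one modulo each prime dividing a number $m$. The numbers $A$ and $m$ are positive, and $Am$ is odd and squarefree. The primes dividing $m$ are $1$ modulo $4$, and for each such $m$ there are $2^{\omega(m)}$ choices of $\psi$. The $C_4$-quartic fields correspond to the pairs $\{\chi,\bar\chi\}$ of order $4$, and the order is always $4$ when $m>1$.

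Let $f_\theta$ and $d_\theta$ be the conductors of $\theta$ and $\theta^2$. Then $f=f_\theta Am$ and $d=d_\theta m$, so $\rrat_K=(2^eA)^2$ with $2^e=f_\theta/d_\theta$. The eight characters $\theta$ are distributed as follows.
\begin{equation}\label{eq:thetas}
\begin{array}{c|cccc}
e&0&1&2&3\\\hline
(f_\theta,d_\theta)&(1,1)&(16,8)&(4,1)&(8,1)\\
\text{number of }\theta&1&4&1&2\\
\Delta_K/(A^2m^3)&1&2^{11}&2^4&2^6
\end{array}
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:C4}]
The side ratio is $A^{-1/2}$ in the tame case $e=0$, and $(2^{e-1}A)^{-1/2}$ otherwise. It is at most $1$, with equality exactly when $A=1$ and $e\leq1$. The last row of \eqref{eq:thetas} turns this into the stated conditions on $\Delta_K$. The cells are given by Lemma~\ref{lem:voronoi}, since in the tame case the squared sides in increasing order are $d,f,f$, and $d+f>f$.
\end{proof}

\section{The distribution of shapes in the $C_4$ case}\label{sec:C4count}

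Counting cyclic fields through their characters is standard. For the total number of $C_4$-quartic fields, see \cite{Baily} and its correction in \cite{OW}.

\begin{proof}[Proof of Theorem~\ref{thm:C4count}]
Fix a character $\theta$ in column $e$ of \eqref{eq:thetas}. By \eqref{eq:rrat}, the bound $\Delta_K\leq X$ says that $m\leq Y:=(X/r)^{1/3}/d_\theta$. A character of order $4$ modulo $p$ takes the value $(-1)^{(p-1)/4}$ at $-1$, so $\psi(-1)=(-1)^{(m-1)/4}$. By \eqref{eq:chi}, prescribing the signature therefore amounts to prescribing the class $s\in\{1,5\}$ of $m$ modulo $8$.

An odd squarefree $m$ has $4\cdot2^{\omega(m)}$ representations as $z_1^2+z_2^2$ if all its prime factors are $1$ modulo $4$, and none otherwise. So the number of admissible pairs $(m,\psi)$ is
\[
\tfrac14\,\#\left\{z\in\ZZ^2:z_1^2+z_2^2\text{ is at most $Y$, squarefree, prime to $A$, and $s$ modulo $8$}\right\}.
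\]
We apply Lemma~\ref{lem:sieve} to the unit disc, with $q=8A$ and $T=\sqrt Y$. The local densities are these.
\begin{itemize}
\item At $2$, one coordinate must be odd and the other must be $(s-1)/2$ modulo $4$. The density is $1/4$.
\item At $p\equiv3\pmod4$, the condition is $z\not\equiv0\pmod p$, whether or not $p\mid A$. The density is $1-p^{-2}$.
\item At $p\equiv1\pmod4$, the form $z_1^2+z_2^2$ is equivalent to $z_1z_2$ modulo $p^2$. The density is $(1-1/p)^2(1+\nu_A(p)/p)$.
\end{itemize}
With $\chi_{-4}$ the non-trivial character modulo $4$, the product of the densities at the odd primes is thus
\[
\prod_{p\text{ odd}}\left(1+\frac{\nu_A(p)}p\right)\left(1-\frac1p\right)\left(1-\frac{\chi_{-4}(p)}p\right)=2C_A\cdot\frac4\pi.
\]
Here we used Mertens' theorem that the Euler product of $L(1,\chi_{-4})$ converges to its value $\pi/4$ (\cite[\S4.3]{MV}). As the left side converges absolutely, this also shows that $C_A$ converges. The number of pairs $(m,\psi)$ is therefore
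\[
\frac14\cdot\pi Y\cdot\frac14\cdot\frac{8C_A}{\pi}+O(Y^{3/4+\epsilon})=\frac{C_A}{2d_\theta}(X/r)^{1/3}+O(X^{1/4+\epsilon}).
\]
Discarding $m=1$ costs $O(1)$, and each field comes from two characters. So $c_e$ is the number of $\theta$ in column $e$ divided by $4d_\theta$. By \eqref{eq:thetas}, this is $\frac14,\frac18,\frac14,\frac12$ for $e=0,1,2,3$.
\end{proof}

\begin{thebibliography}{BMS23}

\bibitem[Bai80]{Baily}
Andrew Marc Baily, \emph{On the density of discriminants of quartic fields}, J. Reine Angew. Math. \textbf{315} (1980), 190--210.

\bibitem[BH16]{BH}
Manjul Bhargava and Piper H, \emph{The equidistribution of lattice shapes of rings of integers in cubic, quartic, and quintic number fields}, Compos. Math. \textbf{152} (2016), no.~6, 1111--1120.

\bibitem[BMS23]{BMS}
Wilmar Bola\~nos and Guillermo Mantilla-Soler, \emph{The shape of cyclic number fields}, Canad. Math. Bull. \textbf{66} (2023), no.~2, 599--609.

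\bibitem[CS92]{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

\bibitem[HH20]{HH}
Piper H and Robert Harron, \emph{The shapes of Galois quartic fields}, Trans. Amer. Math. Soc. \textbf{373} (2020), no.~10, 7109--7152; arXiv:1908.03969.

\bibitem[JR26]{JR}
Anuj Jakhar and Anwesh Ray, \emph{On the distribution of shapes of totally real multiquadratic number fields}, 2026, preprint, arXiv:2603.11443.

\bibitem[Leo59]{Leopoldt}
Heinrich-Wolfgang Leopoldt, \emph{\"Uber die Hauptordnung der ganzen Elemente eines abelschen Zahlk\"orpers}, J. Reine Angew. Math. \textbf{201} (1959), 119--149.

\bibitem[Let90]{Lettl}
G\"unter Lettl, \emph{The ring of integers of an abelian number field}, J. Reine Angew. Math. \textbf{404} (1990), 162--170.

\bibitem[MV07]{MV}
Hugh~L. Montgomery and Robert~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Studies in Advanced Mathematics, vol.~97, Cambridge University Press, 2007.

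\bibitem[OW01]{OW}
Zhiming~M. Ou and Kenneth~S. Williams, \emph{On the density of cyclic quartic fields}, Canad. Math. Bull. \textbf{44} (2001), no.~1, 97--104.

\bibitem[Ray26]{Ray}
Anwesh Ray, \emph{Shapes of tame abelian number fields}, 2026, preprint, arXiv:2610.19311.

\bibitem[Ter97]{Terr}
David~C. Terr, \emph{The distribution of shapes of cubic orders}, Ph.D. thesis, University of California, Berkeley, 1997.

\bibitem[Was97]{Washington}
Lawrence~C. Washington, \emph{Introduction to cyclotomic fields}, second ed., Graduate Texts in Mathematics, vol.~83, Springer, 1997.

\bibitem[Zha26]{Zhang}
Zhi-Lin Zhang, \emph{Integral trace forms of cyclic number fields without tameness}, 2026, preprint, arXiv:2610.29876.

\end{thebibliography}

\end{document}
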